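# Global length sensing for dual recycling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual recycling couples three optical lengths, and the usual error signals for these lengths are valid only near resonance. Lock acquisition therefore has to wait for a favourable passage of the mirrors. In this paper we derive a readout that needs no resonance: three weak, noise-modulated sidebands and three photodiodes give all three round-trip phases in closed form. In the single-mode model we prove that this readout is exact, with probability one, for every position and motion of the mirrors, including the ringing of the cavities. Its response to measurement errors obeys a probabilistic bound that is uniform in the motion. Two more photodiodes extend it to the five lengths of a detector with arm cavities. With the readout, all lengths can be locked together, directly at any tuning and within an explicit time. The work is theoretical.

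## 1 Introduction

An interferometric gravitational-wave detector reaches its sensitivity only when all its cavities are held at their operating points. With *dual recycling* [1], a Michelson interferometer (MI) forms a power-recycling cavity (PRC) with a mirror MPR in its west port, and a signal-recycling cavity (SRC) with a mirror MSR in its south port. Bringing the three lengths from free motion to their operating points is called *lock acquisition*.

The first dual-recycled locks of GEO 600 were reported by Freise and the GEO 600 team [2]. Their loops close in the order PRC, MI, SRC, each when the corresponding length passes its operating point. At the nominal tuning of 200 Hz, the SRC error signal tolerates a residual motion of well under a nanometre. The lock is therefore acquired at a detuning of tens of kilohertz, where a few nanometres are allowed. The gain of the MI signal varies by more than three orders of magnitude with the tuning.

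Sequential acquisition was also used in the first LIGO detectors [3]. Auxiliary lasers have since made the locking of arm cavities deterministic [4], but the three central lengths of Advanced LIGO are still caught stochastically [5]. This can take tens of minutes [6]. For a single cavity, the error signal can be linearised over a wider range [7] or given a capture range of a whole free spectral range [8]. The mirror velocity can also be estimated from a passage through resonance [9,10].

Two methods come closest to a readout that is valid everywhere. Ma and Vajente [6] trained neural networks to estimate the two lengths of a simulated power-recycled MI, with steady-state fields and without MSR. *Digital interferometry* [11] uses a pseudo-random code to isolate single echoes of the input light. Miller et al. [12] used it to control one suspended cavity at any detuning and anticipated its use for coupled cavities. Their sensitivity was limited by the incomplete rejection of the other echoes.

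We take the idea of a noise-like probe from digital interferometry, but we do not separate echoes. We reconstruct the complete fields at one instant and then solve the round-trip equations. The unwanted echoes thus cause no error, and neither a reference beam nor a code clocked at the free spectral range is required. In contrast to [6], the solution is explicit, includes the SRC and arm cavities, and assumes no steady state. We know of no earlier readout of a dual-recycled interferometer that is proved to be valid in every state.

## 2 Readout of the dual-recycled interferometer

We use the usual time-domain model with one spatial mode and neglect the radiation pressure of the probe. Fields are complex amplitudes relative to the laser carrier. They are referred to MPR: the path between MPR and the beam splitter is counted as part of each arm and is subtracted from the south path.

Let $u$ be the injected field and $a$ the field leaving MPR towards the beam splitter. Let $b$ and $c$ be the fields that the MI sends west and south. For a balanced beam splitter, the fields returning from the arms are, apart from a factor $\sqrt2$,
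$$x_1=b+c,\qquad x_2=b-c .$$
With $c'(t)=c(t-\tau_S)$, the interferometer is described by
$$a=t_Pu+r_Pb,\qquad x_{1,2}(t+\tau_{1,2})=p_{1,2}(t)\,\big[a(t)\pm s(t)\,c'(t)\big].\tag{1}$$
Here $r_P>0$ and $t_P=\sqrt{T_{\rm MPR}}$ are the amplitude coefficients of MPR. The positive numbers $\tau_i$ and $\tau_i+\tau_S$ are the round-trip times of the PRC and the SRC through arm $i$.

The factors $p_1$, $p_2$ and $s$ contain the mirror positions and the losses. They are unknown continuous functions of time, which we call the *motion*. We assume only
$$\rho\le|p_i|\le1,\qquad \rho\le|s|\le\mu,\qquad r_P\le\mu$$
with constants $\rho>0$ and $\mu<1$. At the operating point $\arg p_1=\arg p_2=0$, and $\arg s=2\pi f_{\rm sig}/{\rm FSR_{SRC}}$ sets the tuning frequency $f_{\rm sig}$.

We also require a *Schnupp asymmetry*, $\tau_1\ne\tau_2$. This cannot be dropped: if $\tau_1=\tau_2$ and $p_1=p_2$, then $c=0$ and no signal depends on $s$.

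The *probe* consists of three single sidebands at frequencies $\Omega_1,\Omega_2,\Omega_3$, each modulated with its own known noise waveform. Precisely, $u_1,u_2,u_3$ are independent, stationary, circular complex Gaussian processes of unit power. The spectral density $\Phi_j$ of $u_j$ is concentrated near $\Omega_j$ and positive on some interval. From now on, each field is the vector in $\mathbb C^3$ of its three probe components. Equation (1) holds for each component.

A photodiode exposed to a field $F$ produces the beat notes $B_{jk}=F_jF_k^*$. We assume that filters separate them from each other and from beats with the carrier and its control sidebands, which may stay switched on. From the beat notes we form
$$\hat F=(B_{13}B_{21},\;B_{23}B_{21},\;B_{23}B_{31})=(F_1^*F_2F_3^*)\,F .\tag{2}$$
If no component of $F$ vanishes, a photodiode thus gives $F$ up to an unknown complex factor.

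We use the three beams that were detected in [2]. The south port gives $\hat c$ and the pick-off at the beam splitter gives $\hat x_1$. The light reflected from MPR is proportional to
$$w=u-\gamma b,\qquad\gamma=t_P/r_P,$$
and gives $\hat w$. A pick-off inside the PRC serves equally well, with $\gamma=-r_P/t_P$.

The three unknown factors are fixed by one linear relation. Since $b=x_1-c$,
$$u=w+\gamma x_1-\gamma c .\tag{3}$$
This is the expansion of the known vector $u$ in the measured basis $\hat w,\hat x_1,\hat c$. Cramer's rule gives
$$x_1=\frac{\det[\hat w,u,\hat c]}{\gamma\det[\hat w,\hat x_1,\hat c]}\,\hat x_1,\qquad c=-\frac{\det[\hat w,\hat x_1,u]}{\gamma\det[\hat w,\hat x_1,\hat c]}\,\hat c .\tag{4}$$
The fields $b=x_1-c$, $x_2=x_1-2c$ and $a=t_Pu+r_Pb$ follow. By (2) and (3), the denominator is nonzero if no component of $w$, $x_1$ or $c$ vanishes and
$$\Delta=\det[u,x_1,x_2]=-2\det[w,x_1,c]\ne0 .\tag{5}$$

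We apply (4) at the four times $t$, $t-\tau_S$, $t+\tau_1$ and $t+\tau_2$. Let $n=a(t)\times c'(t)$, where the cross product is taken without complex conjugation. Taking cross products of (1) with $c'$ and with $a$ gives
$$p_i(t)=\frac{n^\dagger\big[x_i(t+\tau_i)\times c'(t)\big]}{n^\dagger n},\qquad s(t)=\frac{n^\dagger\big[a(t)\times x_1(t+\tau_1)\big]}{p_1(t)\,n^\dagger n}.\tag{6}$$

Equations (2), (4) and (6) are the readout. The phases of $p_1$, $p_2$ and $s$, measured from their targets, are error signals of constant slope over a whole free spectral range, and none depends on the other two. The formulae use the probe waveform, $T_{\rm MPR}$, the splitting ratio and the delays. They do not use the losses, the transmittance of MSR, the pick-off fraction or the overall gain of any photodiode.

## 3 Validity of the readout

Equations (4) and (6) are identities, so it remains to control their denominators.

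**Result 1.** *Let the motion be arbitrary, but independent of the probe.*

*(a) At any given time, with probability one, the readout is well defined and returns $p_1$, $p_2$ and $s$ exactly.*

*(b) For every $\vartheta>0$ there are constants $C$ and $\eta_0>0$, independent of the time and the motion, with the following property. With probability at least $1-\vartheta$, errors of size $\eta\le\eta_0$ in the beat notes change the readout by at most $C\eta$.*

The proof has three steps. We write each field as a sum of echoes, show that fields whose first echoes differ are linearly independent, and then list the first echoes.

First, put $X=(a,\,sc')$. Equation (1) has the form $X=LX+(t_Pu,0)$, where the round-trip operator $L$ consists of positive delays and multiplications. The beam splitter conserves energy, the arms do not add any, and each recycling mirror returns an amplitude fraction of at most $\mu$. Hence $\|L\|\le\mu$ on square-integrable signals, and $X=\sum_kL^k(t_Pu,0)$.

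The operator $L^k$ is a finite sum of delays with time-dependent coefficients. Applying it to a pulse shorter than the gaps between these delays shows that each coefficient has norm at most $\mu^k$. Each delay is a sum of $k$ of the four round-trip times. A delay $\sigma$ therefore occurs only when $k$ is at least $\sigma$ divided by the longest of them. It follows that every field has the form
$$F(t)=\sum_\sigma h(\sigma)\,u(t-\sigma),\qquad |h(\sigma)|\le C_0\,e^{-\beta\sigma}.\tag{7}$$
The amplitudes $h(\sigma)$ depend on $t$ and on the motion. The constants $C_0,\beta>0$ and the set of delays do not, and the number of delays below $\sigma$ grows polynomially. We call the earliest nonzero term the *first echo*.

Second, take $N\le3$ fields whose first echoes have fixed, distinct delays and moduli above a fixed positive bound. Consider a linear combination of them with a coefficient vector of unit length. Its echo amplitudes $h(\sigma)$ are not all zero, because the earliest first echo with a nonzero coefficient cannot cancel. Its component $j$ has the variance
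$$\int\Phi_j(\omega)\,|H(\omega)|^2\,d\omega,\qquad H(\omega)=\sum_\sigma h(\sigma)e^{-i\omega\sigma}.\tag{8}$$

By (7), $H$ is analytic in a strip around the real axis. If (8) were zero, $H$ would vanish on an interval and hence everywhere. But $h(\sigma)$ is the mean of $H(\omega)e^{i\omega\sigma}$ over the real axis, so all $h(\sigma)$ would vanish. Thus (8) is positive. This is the *persistent excitation* argument of system identification [13].

The sequences that obey (7) and the stated conditions on their first echoes form a compact set in $\ell^1$. The variance (8) is continuous in these sequences and in the coefficient vector. It therefore has a lower bound $\Lambda>0$ that holds for all times and all motions.

Let $M$ be the $N\times N$ matrix formed from any $N$ components of the $N$ fields, with one row per sideband. Its rows are independent Gaussian vectors, each with covariance at least $\Lambda$ times the identity. Let $d_j$ be the distance of row $j$ from the span of the others. Conditioning on the other rows and projecting on a normal to their span gives $\Pr(d_j\le y)\le y^2/\Lambda$. Since $\|M^{-1}\|^2\le\sum_jd_j^{-2}$, we obtain by a standard argument for random matrices (compare [14])
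$$\Pr\big(\|M^{-1}\|\ge1/\delta\big)\le9\,\delta^2/\Lambda\qquad\text{for all }\delta>0 .\tag{9}$$
A singular matrix is counted here as having $\|M^{-1}\|=\infty$.

Third, we read the first echoes from (1), with $\tau_{\min}=\min(\tau_1,\tau_2)$:

| Field | Delay | Modulus at least |
|---|---|---|
| $u,\ w$ | $0$ | $1$ |
| $a$ | $0$ | $t_P$ |
| $x_i$ | $\tau_i$ | $t_P\rho$ |
| $c$ | $\tau_{\min}$ | $t_P\rho/2$ |
| $c'$ | $\tau_{\min}+\tau_S>0$ | $t_P\rho/2$ |

The last two rows use $\tau_1\neq\tau_2$. We apply (9) with $N=1$ to the components of $w$, $x_1$ and $c$, with $N=2$ to $(a,c')$, and with $N=3$ to $(u,x_1,x_2)$. Letting $\delta\to0$ shows that all denominators are almost surely nonzero, which proves (a).

For (b), choose $\delta$ so that the finitely many events in (9) have total probability below $\vartheta/2$. By (7) and Markov's inequality, all fields involved lie below a fixed bound, except with probability $\vartheta/2$. Outside these events the data lie in a fixed compact set on which no denominator vanishes. The readout is smooth near that set and hence Lipschitz. This completes the proof.

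The argument uses neither the speed of the mirrors nor their distance from resonance. The hierarchy of the three loops in [2] is thus a property of the error signals used there, and not of the interferometer.

The constant $\Lambda$ is not explicit, but $\Delta$ has an explicit bound when the probe decorrelates within a round trip. Let $\tau_*$ be the shortest of the four round-trip times. Suppose that the envelopes $v_j=e^{-i\Omega_jt}u_j$ have a real, non-negative correlation function $R$ that vanishes for lags of $\tau_*-|\tau_1-\tau_2|$ and more. Such a spectrum can still decay faster than any power.

The first echoes of $x_1(t)$ and $x_2(t)$ are then independent of $u(t)$ and of all later echoes. Let $\zeta_j$ be the sum $v_j(t-\tau_1)+v_j(t-\tau_2)$, normalised to unit variance. Each of these two values equals $\sqrt{(1+R_0)/2}\;\zeta_j$ plus a term independent of $\zeta_j$, where $R_0=R(\tau_1-\tau_2)$.

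The determinant $\Delta$ is affine in each of the independent variables $\zeta_1$, $\zeta_2$ and $u_3(t)$. The coefficient of their product has modulus at least $(1+R_0)\Delta_0\ge\Delta_0$, with
$$\Delta_0=\rho^2\,T_{\rm MPR}\left|\sin\frac{(\Omega_1-\Omega_2)(\tau_1-\tau_2)}2\right| .$$
A standard complex Gaussian satisfies $\mathbb E\,|\zeta+z|^{-1}\le\mathbb E\,|\zeta|^{-1}=\sqrt\pi$ for every constant $z$. Using this three times, followed by Markov's inequality, gives
$$\Pr\big(|\Delta|\le\delta\Delta_0\big)\le\pi^{3/2}\,\delta .\tag{10}$$
This bound contains neither the tuning, nor the mirror speed, nor the finesse of the SRC.

Detectors such as LIGO have a cavity in each arm. Let $r_I,t_I>0$ be the amplitude coefficients of the input mirrors, and put $y_{1,2}=p_{1,2}(a\pm sc')$. Let $f_i$ be the field leaving the input mirror inside arm $i$, and $g_i$ the field returning to it. The second equation in (1) is replaced by
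$$x_i(t+\tau_i)=r_Iy_i+t_Ig_i,\qquad f_i=t_Iy_i-r_Ig_i,\qquad g_i(t)=q_i(t)f_i(t-\tau_{Ai}).\tag{11}$$
The arm factors $q_i$ obey $\rho\le|q_i|\le\mu$, and the arm round-trip times $\tau_{Ai}$ exceed $\tau_{\min}+\tau_S$. A photodiode behind each end mirror gives $\hat f_i$.

**Result 2.** *With these two additional photodiodes, Result 1 holds for all five factors $p_1,p_2,s,q_1,q_2$.*

Equation (4) is unchanged and supplies $a$, $c'$ and $x_i$. Eliminating $g_i$ from (11) gives
$$r_I\,x_i(t+\tau_i)=p_i\,a\pm p_is\,c'-t_If_i .\tag{12}$$
Expanding the left side in the basis $a,c',\hat f_i$ therefore yields $p_i$, $s$ and $f_i$. We then have $g_i=(t_Iy_i-f_i)/r_I$, and $q_i$ is the ratio of $g_i(t)$ to $f_i(t-\tau_{Ai})$.

The series (7) follows as before with $X=(a,\,sc',\,g_1/\sqrt2,\,g_2/\sqrt2)$. Each entry has just left a mirror with amplitude reflectance at most $\mu$, so again $\|L\|\le\mu$. The first echoes of $x_i$, $c$ and $c'$ acquire a factor $r_I$ and keep their delays. Those of $f_i$ and $g_i$ have delays $0$ and $\tau_{Ai}$, and moduli at least $t_Pt_I\rho$ and $t_Pt_I\rho^2$.

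Finally, $\det[a,c',f_i]=-r_I\det[a,c',g_i]$, and the three fields on the right have distinct first delays. Equation (9) thus controls all the new denominators, and the rest of the proof is the same.

For slow mirrors the noise modulation can be omitted. We return to the interferometer without arm cavities and take the west signal from inside the PRC. We inject four pure tones of unit amplitude with six distinct frequency differences, each a multiple of the free spectral ranges of both recycling cavities. Put $z_j=e^{-i(\Omega_j-\Omega_1)(\tau_1-\tau_2)/2}$ and assume that the four numbers $z_j^2$ are distinct.

**Result 3.** *In every steady state, the readout applied to some three of these tones is well defined and exact. The same holds for every sufficiently slow motion.*

Put $P_i=p_ie^{-i\Omega_1\tau_i}$, $S=se^{-i\Omega_1\tau_S}$ and $m_\pm=(P_1z_j\pm P_2/z_j)/2$. For tone $j$, the steady solution of (1) is
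$$(a,b,c)=\frac{t_Pu_j}{D_j}\,\big(1-Sm_+,\;m_+-SP_1P_2,\;m_-\big),$$
$$D_j=1-(r_P+S)m_++r_PSP_1P_2 ,$$
with $0<|D_j|\le4$ by passivity. The fields $a$ and $x_1=t_Pu_j(P_1z_j-SP_1P_2)/D_j$ never vanish. The field $c$ vanishes only if $z_j^2=P_2/P_1$, which happens for at most one tone. We choose three tones for which $c\ne0$.

In $\Delta=-2\det[u,b,c]$ we extract $u_j/D_j$ from each row. We then express the columns in terms of $1$, $m_+$ and $m_-$. This change of basis has determinant $1-S^2P_1P_2$, and what remains is a Vandermonde determinant in the $z_j$:
$$|\Delta|=\frac{T_{\rm MPR}\,|P_1P_2|\,|1-S^2P_1P_2|}{\prod_j|D_j|}\prod_{j<k}|z_j-z_k|\;\ge\;\frac{T_{\rm MPR}\,\rho^2(1-\mu^2)}{64}\prod_{j<k}|z_j-z_k| .\tag{13}$$
Hence $u$, $b$ and $c$ are linearly independent. So are $a=t_Pu+r_Pb$ and $c'$, because $c'$ is here a scalar multiple of $c$. Thus $n\ne0$.

By compactness, the denominators of the best triple have a positive lower bound over all steady states. By (7), the fields tend uniformly to their steady values as the rates of change of $p_i$ and $s$ tend to zero. This proves Result 3. The same continuity allows small departures from the condition on the frequencies.

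## 4 Locking of the detector

Since all phases are known at every sample, the three (or five) loops can be closed together. Each phase $\phi$ obeys
$$\ddot\phi=K+K_{\rm d},\qquad|K|\le A,\qquad|K_{\rm d}|\le W .$$
Here $K$ is the actuator command, and $K_{\rm d}$ collects all other accelerations, including the restoring force of the suspension. The phase is read out modulo $2\pi$ at intervals $T$, with an error of at most $\epsilon$. The delay of the readout, about one recycling-cavity round trip, is counted in $\epsilon$. We define
$$E=WT^2+4\epsilon,\qquad A_0=A-4E/T^2 .$$

**Result 4.** *Let $A_0>0$, and let the initial speed $v_0=|\dot\phi|$ satisfy $v_0T+2E<\pi$. From any initial position, and without saturating the actuator, $\phi$ can be brought to within $3E$ of any target (modulo $2\pi$) and kept there after a time of at most*
$$t_{\rm lock}=T+\frac{v_0+E/(2T)}{A_0}+2\sqrt{\frac{\pi}{A_0}} .\tag{14}$$

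The acquisition proceeds as follows. Two readouts $\theta_{-1}$ and $\theta_0$ are taken at the times $-T$ and $0$, with no force applied. Their difference is at most $v_0T+E/2<\pi$ in modulus, so it is unambiguous. It gives a velocity estimate of modulus at most $v_0+E/(2T)$.

A reference path $\phi_r$ passes through these two readouts at constant velocity. From $t=0$ it brakes to rest with acceleration $A_0$. It then moves to the nearest copy of the target, at most $\pi$ away, by accelerating and braking with $A_0$. It arrives within the time (14), counted from the first readout.

The mirror follows this path under a standard *deadbeat* controller [15]. Let $e_k=\theta_k-\phi_r(kT)$, reduced to $(-\pi,\pi]$. During $[kT,(k+1)T)$ we apply
$$K=\ddot\phi_r+G_k/T^2,\qquad G_k=-\tfrac34G_{k-1}-\tfrac12(5e_k-3e_{k-1}),\tag{15}$$
starting from $G_{-1}=e_{-1}=e_0=0$. Integrating the equation of motion twice gives, for $k\ge0$,
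$$e_{k+1}-2e_k+e_{k-1}=\tfrac12(G_k+G_{k-1})+\nu_k,\qquad|\nu_k|\le E .$$
With $\nu_k=0$ for $k<0$, substitution confirms the solution
$$e_k=\nu_{k-1}+\tfrac34\nu_{k-2},\qquad G_k=-\tfrac12(5\nu_{k-1}-3\nu_{k-2}).$$

Thus $|e_k|\le7E/4<\pi$, so by induction the reduction modulo $2\pi$ always selects the right branch. Also $|G_k|\le4E$, so $|K|\le A$. At the sampling times $|\phi-\phi_r|\le7E/4+\epsilon\le2E$. Between them $|\ddot\phi-\ddot\phi_r|\le5E/T^2$, which adds at most $5E/8$. This proves Result 4.

Results 1 and 2 assume a motion that is independent of the probe, whereas the controller uses the probe. To remove this apparent circle, consider the trajectory that results when the controller is given the true, delayed phases. It does not depend on the probe. With probability one, the readout is therefore exact along it at all sampling times. By induction over the samples, the real system follows that trajectory.

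For such a probe waveform the readout is also continuous in the beat notes and, by (7), in the past motion. Over any finite time the loop therefore tolerates all sufficiently small errors in the beat notes. If two copies of a target are equally near, the argument applies to both trajectories.

The time (14) contains no wait for a resonance and is the same for every tuning, so the detour through a large detuning is unnecessary. No method can stop a mirror in less than $v_0/(A+W)$. For small $E$ and $W$, the only additional cost in (14) is the time needed to move it by a quarter of a wavelength.

As an illustration with assumed values, take a wavelength of 1064 nm, a net acceleration of $10\,\mu{\rm m/s^2}$, an initial speed of $1\,\mu{\rm m/s}$, and negligible $E$ and $T$. Then $t_{\rm lock}\approx0.43$ s from any position. With the same acceleration, a servo that acts only within a 6 nm window cannot stop a mirror moving faster than $0.35\,\mu{\rm m/s}$. Control can be handed to the usual low-noise signals once $3E$ lies within their linear range.

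These results hold for the models (1) and (11); we have neither simulated nor tested the scheme. Shot noise, higher-order modes, imperfect filtering and errors in the relative calibration of the three beat channels all contribute to the error $\eta$. We have not evaluated the constant $C$ for a particular detector, and it grows when the probe bandwidth or the Schnupp asymmetry becomes small. For $T_{\rm MPR}=1.4\%$, $\rho\approx1$, an assumed arm-length difference of 10 cm and sidebands 100 MHz apart, the scale in the worst-case bound (10) is $\Delta_0\approx3\times10^{-3}$. A noise budget is needed to decide what accuracy a real instrument would reach.
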